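\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{ass}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Gal}{Gal}

\title[The Albanese kernel of a product of elliptic curves]{The Albanese kernel of a product of elliptic curves over a $p$-adic field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

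\begin{abstract}
Let $X$ be a product of elliptic curves over a finite extension of $\Q_p$, each with good or split multiplicative reduction, and at most one of them supersingular. By a theorem of Gazaki and Leal, the Albanese kernel of $X$ is the direct sum of a finite group and a divisible group. We give a short proof, valid for every $p$, from local class field theory and the basic theory of elliptic curves. The main step shows that an isogeny of degree $p$ acts on suitable groups of symbols with cyclic cokernel, generated by a symbol of finite order.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective geometrically integral variety $X$ over a field $K$, with a rational point, write $A_0(X)\subset CH_0(X)$ for the group of classes of zero-cycles of degree zero. The \emph{Albanese kernel} of $X$ is
\[T(X)=\ker\bigl(A_0(X)\rightarrow\Alb_X(K)\bigr).\]
It vanishes for curves, but can be very large for surfaces. Over a $p$-adic field, Colliot-Th\'el\`ene \cite{CT} and Raskind and Spiess \cite[Conjecture 3.5.4]{RS} expect it to be finite apart from a divisible subgroup.

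\begin{conj}\label{conj}
If $K$ is a finite extension of $\Q_p$, then $T(X)$ is the direct sum of a finite group and a divisible group.
\end{conj}

Saito and Sato \cite{SS} treated the prime-to-$p$ part for varieties with a suitable regular model. The $p$-part is known in far fewer cases. Raskind and Spiess \cite{RS} proved the conjecture for products of curves whose Jacobians have a mixture of good ordinary and split multiplicative reduction. For elliptic curves, Gazaki and Leal \cite[Theorem 1.2]{GL} were able to allow a supersingular factor.

\begin{thm}[Gazaki--Leal]\label{main}
Let $K$ be a finite extension of $\Q_p$ and let $X=E_1\times\cdots\times E_d$, where each $E_i$ is an elliptic curve over $K$ with good or split multiplicative reduction. If at most one $E_i$ has supersingular reduction, then $T(X)$ is the direct sum of a finite group and a divisible group.
\end{thm}

The proof in \cite{GL} starts from Hiranouchi's theorem on the injectivity of the Galois symbol \cite{Hi}. That theorem, stated for odd $p$, depends on Kawachi's description of Kummer images by higher unit groups \cite{Kw} and on the Hilbert symbols of those groups. Gazaki and Leal then go through the pairs of reduction types, using Hasse--Herbrand functions to follow torsion points through the unit filtration. The prime-to-$p$ part is taken from \cite{RS}.

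The purpose of this note is to prove Theorem \ref{main} without any of these results. We need no Galois symbol, no computation of the unit filtration and no higher ramification theory, and a single argument at $p$ covers all reduction types and all $p$. The further results of \cite{GL}, on the cycle map and on the order of the finite summand, are neither used nor reproved.

\subsection{Outline of the method}
The group $T(X)$ is generated by symbols satisfying the projection formula. The essential ones are the symbols $\{a,b\}_{L/K}$ with $b$ in a formal group and $a$ in $\Gm$ or in the formal group of an ordinary curve.

We study them modulo one isogeny $\phi$ of degree $p$ in the second variable. The point $b$ defines a character $\chi_b$ with values in $\ker\phi\simeq\Z/p$. By class field theory and linear algebra, the symbols over a fixed field $L$ are multiples of one element $\theta_L$. Counting characters shows that $\theta_L$ does not depend on $L$. It is represented by a symbol $\{a,b\}_{L/K}$ whenever $\chi_b$ is ramified, and this happens for a suitable torsion point $b$. Hence, modulo $p$, finitely many symbols of finite order generate everything. The remaining symbols are controlled by the residue field.

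\subsection*{Relation to earlier work}
The use of symbols is due to Raskind and Spiess \cite{RS}. Killing a symbol by writing one entry as a norm goes back to Tate \cite[\S4]{Ta} and Kahn \cite{Ka}, and Lemma \ref{bilinear} is a form of the linear algebra in Tate's treatment of $K_2$ of a local field. The closest predecessors of Proposition \ref{key} are \cite[Lemma 4.2.1]{RS} and \cite[Lemma 3.3]{Hi}; the latter also compares generators over different fields by the projection formula. Factoring $[p]$ into two isogenies is Kawachi's method \cite{Kw}, and the idea of finding generators of finite order is that of Gazaki and Leal \cite[\S3]{GL}. Proposition \ref{tame} and the passage to three or more factors follow known lines; compare \cite[Theorem 3.5, Remark 4.4.5]{RS} and \cite[Lemma 2.4]{Ya}.

The simplification comes from two changes. First, a count of characters replaces the determination of Kummer images and ramification breaks. Second, when there is a supersingular curve, we take the torsion points on that curve and an isogenous one, whereas \cite{GL} takes them on the other factor. We then only have to know that an extension is ramified, and not how deeply.

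\subsection*{Notation}
From here on $K$ is a finite extension of $\Q_p$. For a finite extension $L/K$ we write $\cO_L$, $\fm_L$, $k_L$ for its ring of integers, maximal ideal and residue field, and $I_L\subset G_L$ for its inertia group and absolute Galois group. The normalized valuation $v_L$ is extended to $\overline{L}$. For an abelian group $G$ we put $G/n=G/nG$.

\section{Mackey products and zero-cycles}

Let each of $A,B$ be a commutative algebraic group over $K$ or a one-dimensional commutative formal group over $\cO_K$. For a formal group, $A(L)$ means $A(\fm_L)$. An extension $L'/L$ gives a norm $N_{L'/L}:A(L')\to A(L)$ and an inclusion $A(L)\subset A(L')$, which we omit from the notation.

\begin{defn}
The \emph{Mackey product} $(A\otimes^M B)(K)$ is the abelian group generated by symbols $\{a,b\}_{L/K}$, for $L/K$ finite, $a\in A(L)$ and $b\in B(L)$. The relations are additivity in each entry and, for every $K$-embedding $L\hookrightarrow L'$, the \emph{projection formulas}
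\[\{N_{L'/L}a',b\}_{L/K}=\{a',b\}_{L'/K},\qquad \{a,N_{L'/L}b'\}_{L/K}=\{a,b'\}_{L'/K}.\]
The norm $N_{L/K}:(A\otimes^M B)(L)\to(A\otimes^M B)(K)$ sends $\{a,b\}_{L'/L}$ to $\{a,b\}_{L'/K}$.
\end{defn}

\subsection{Relation to zero-cycles}
Let $X=E_1\times\cdots\times E_d$ and $J\subset\{1,\dots,d\}$. Given a finite extension $L/K$ and points $x_i\in E_i(L)$ for $i\in J$, form on $X_L$ the exterior product of the cycles $[x_i]-[0]$ for $i\in J$ and $[0]$ for $i\notin J$. Let $z_J(x)_L\in CH_0(X)$ be its push-forward, and let $Z_J$ be the subgroup generated by all the $z_J(x)_L$.

The map $x\mapsto[x]-[0]$ from $E_i(L)$ to $CH_0((E_i)_L)$ is additive and takes norms to push-forwards. Exterior products respect rational equivalence and push-forward \cite[\S1.10]{Fu}. Therefore $z_J(x)_L$ is additive and satisfies the projection formula in each $x_i$.

\begin{lem}\label{cycles}
We have $T(X)=\sum_{|J|\geq2}Z_J$.
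\end{lem}

\begin{proof}
If $|J|\geq 2$, then $Z_J$ has zero push-forward to every $E_i$, so $Z_J\subset T(X)$. Writing $[x_i]=[0]+([x_i]-[0])$ shows that a closed point $x$ with residue field $L$ has class $\sum_J z_J(x)_L$. By the projection formula for $|J|=1$, every class therefore has the form
\[m[0]+\sum_i z_{\{i\}}(y_i)_K+z,\qquad y_i\in E_i(K),\quad z\in\sum_{|J|\geq2}Z_J.\]
Its degree is $m$, and when $m=0$ its Albanese image is $(y_1,\dots,y_d)$.
\end{proof}

\subsection{Two lemmas on abelian groups}
Call an abelian group $G$ \emph{almost divisible} if the groups $G/n$, $n\geq1$, are finite of bounded order. Since $G\mapsto G/n$ is right exact, this property passes to quotients and extensions, and hence to finite sums of subgroups.

\begin{lem}\label{almost}
An almost divisible group is the direct sum of a finite group and a divisible group.
\end{lem}

\begin{proof}
Choose $m$ with $|G/m|$ maximal. For every $n$ the surjection $G/nm\to G/m$ is bijective, so $nmG=mG$. Thus $mG$ is divisible, hence a direct summand, and it has finite index.
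\end{proof}

\begin{lem}\label{bilinear}
Let $\beta:V\times W\to\Z/p$ and $\gamma:V\times W\to Q$ be biadditive maps of abelian groups. Suppose that $\beta\neq0$ and that $\beta(v,w)=0$ implies $\gamma(v,w)=0$. Then there is a unique $\theta\in Q$ with $p\theta=0$ and $\gamma(v,w)=\beta(v,w)\theta$ for all $v,w$.
\end{lem}

\begin{proof}
Choose $v_0,w_0$ with $\beta(v_0,w_0)=1$. We must take $\theta=\gamma(v_0,w_0)$, and then $p\theta=\gamma(pv_0,w_0)=0$. The map $\delta=\gamma-\beta\theta$ vanishes at $(v_0,w_0)$ and wherever $\beta$ does. Since $V=\Z v_0+\ker\beta(-,w_0)$, we get $\delta(-,w_0)=0$. Likewise $\delta(v_0,-)=0$.

Given $(v,w)$, add a multiple of $v_0$ to $v$ so that $\beta(v,w_0)=1$, and then a multiple of $w_0$ to $w$ so that $\beta(v,w)=0$. Neither change affects $\delta(v,w)$, which is therefore zero.
\end{proof}

\subsection{Standard facts over $p$-adic fields}\label{facts}
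Let $A$ be $\Gm$ or an elliptic curve with good reduction, and put $A^0(L)=\cO_L^\times$ or $A^0(L)=A(L)$ accordingly. With $\hat A$ the formal group and $\overline A$ the reduction, there is an exact sequence
\[0\to\hat A(L)\to A^0(L)\to\overline A(k_L)\to0.\]
The height of $\hat A$ is $2$ if $A$ is supersingular and $1$ otherwise, and $\hat A(L)$ is a finitely generated $\Z_p$-module of rank $[L:\Q_p]$ \cite[Chapters IV, V, VII]{Si1}. In an unramified extension the norm is surjective on $\hat A$, since it induces traces of finite fields on the graded pieces. It is surjective on $\overline A$ by Lang's theorem, and hence on $A^0$; see \cite[Corollary 4.4]{Ma}.

Let $\rho_L:L^\times\to G_L^{\mathrm{ab}}$ be the reciprocity map, and let $\chi:G_L\to\Z/p$ be a continuous character cutting out the field $L_\chi$. From local class field theory \cite[Chapters XI, XIII]{Se} we use the following.
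\begin{enumerate}
\item[(R1)] The kernel of $\chi\circ\rho_L$ is $N_{L_\chi/L}(L_\chi^\times)$.
\item[(R2)] If $\chi$ is ramified, then $\chi\circ\rho_L$ is nonzero on $\cO_L^\times$.
\item[(R3)] For $L'/L$ finite, $\chi\circ\rho_L\circ N_{L'/L}=\chi|_{G_{L'}}\circ\rho_{L'}$.
\end{enumerate}

Suppose finally that $A$ is an elliptic curve with good ordinary reduction. The finite flat group scheme $\hat A[p]$ is Cartier dual to an \'etale group scheme of order $p$. So it becomes isomorphic to $\mu_p$ over the integers of the unramified extension of degree $p-1$.

\begin{lem}\label{kummer}
If $\hat A[p]\simeq\mu_p$ over $\cO_K$, there are isomorphisms $\kappa_L:\hat A(L)/p\to\cO_L^\times/p$, for all finite $L/K$, which commute with norms.
\end{lem}

\begin{proof}
Let $\kappa_L:\hat A(L)/p\hookrightarrow H^1(L,\mu_p)=L^\times/p$ be the Kummer map. It commutes with norms because connecting maps commute with corestriction. The fiber of $[p]$ over a point of $\hat A(L)$ is a $\mu_p$-torsor over $\cO_L$, so the image lies in $H^1_{\mathrm{fppf}}(\cO_L,\mu_p)=\cO_L^\times/p$. Both $\hat A(L)/p$ and $\cO_L^\times/p$ have order $p^{[L:\Q_p]}|\mu_p(L)|$.
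\end{proof}

\section{The main theorem}

Tate curves will be replaced by $\Gm$, so we work under the following assumption.

\begin{ass}\label{ass}
Each of $A,B$ is $\Gm$ or an elliptic curve over $K$ with good reduction. Either $A=\Gm$, or both are elliptic curves and $A$ is ordinary.
\end{ass}

Put $A^*=\Gm$ in the first case and $A^*=\hat A$ in the second, and write
\[M=A\otimes^M B,\qquad P=A^*\otimes^M\hat B.\]
The inclusions of groups of points give a map $P(K)\to M(K)$, compatible with norms. We study $P(K)$ first, and then the cokernel of this map.

\subsection{Symbols modulo an isogeny of degree $p$}\label{isog}
In this subsection we suppose that $A=\Gm$ or that $\hat A[p]\simeq\mu_p$ over $\cO_K$. Let $\kappa_L:A^*(L)/p\hookrightarrow L^\times/p$ be the identity in the first case and the map of Lemma \ref{kummer} in the second.

Call a homomorphism $\phi:F\to F'$ of one-dimensional formal groups over $\cO_K$ \emph{elementary} if the lowest term of $\phi$ modulo $\fm_K$ has degree $p$, and the kernel of $\phi$ on $F(\overline K)$ has order $p$ and lies in $F(K)$. By the first condition, $\phi$ is surjective on $\overline K$-points (Weierstrass preparation), and
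\begin{equation}\label{val}
v_L(\phi(s))\geq\min\{v_L(s)+1,\ p\,v_L(s)\}\qquad\text{for }s\in F(\overline L).
\end{equation}

Fix an elementary $\phi$ and an isomorphism $\ker\phi\simeq\Z/p$. For $b\in F'(L)$ choose $s$ with $\phi(s)=b$, and define $\chi_b:G_L\to\Z/p$ by $\chi_b(\sigma)=\sigma s-s$, the difference being taken in $F$. This character is independent of $s$, is additive in $b$, and cuts out $L(s)$. We obtain a pairing
\[A^*(L)\times F'(L)\to\Z/p,\qquad\langle a,b\rangle_L=\chi_b(\rho_L(\kappa_L a)).\]
We note two properties.
\begin{enumerate}
\item[(a)] If $\chi_b$ is ramified, then $\langle a,b\rangle_L=1$ for some $a\in A^*(L)$. This follows from (R2), as the image of $\kappa_L$ contains the units.
\item[(b)] If $v_L(b)=1$, then $\chi_b$ is ramified. Indeed, \eqref{val} gives $0<v_L(s)\leq1/p$.
\end{enumerate}

\begin{prop}\label{key}
Let $Q$ be the cokernel of $\phi_*:(A^*\otimes^M F)(K)\to(A^*\otimes^M F')(K)$. There is an element $\theta\in Q$ with $p\theta=0$ such that
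\[\{a,b\}_{L/K}=\langle a,b\rangle_L\,\theta\quad\text{in }Q\]
for all finite $L/K$, $a\in A^*(L)$ and $b\in F'(L)$. In particular, any one symbol $\{a,b\}_{L/K}$ with $\langle a,b\rangle_L=1$ generates $Q$.
\end{prop}

\begin{proof}
\emph{Step 1: a fixed field.} Suppose that $\langle a,b\rangle_L=0$, and let $L'=L(s)$ with $\phi(s)=b$. Represent $\kappa_La$ by $u\in L^\times$, taking $u$ to be a unit if $A^*=\hat A$. By (R1) we have $u=N_{L'/L}u'$, and $u'$ is a unit if $u$ is. So $u'$ represents $\kappa_{L'}a'$ for some $a'\in A^*(L')$. Since $\kappa_L$ is injective, $a=N_{L'/L}a'+pa''$ with $a''\in A^*(L)$. Moreover $ps\in F(L)$, because $p\chi_b=0$. Hence
\[\{a,b\}_{L/K}=\{a',\phi(s)\}_{L'/K}+\{a'',\phi(ps)\}_{L/K}=0\quad\text{in }Q.\]
The pairing over $L$ is nonzero by (a) and (b). Lemma \ref{bilinear} now gives $\theta_L\in Q$ with $p\theta_L=0$ and $\{a,b\}_{L/K}=\langle a,b\rangle_L\theta_L$ for all $a,b$ defined over $L$.

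\emph{Step 2: changing the field.} Let $L'/L$ be finite, and suppose that $\chi_b$ is nonzero on $I_{L'}$ for some $b\in F'(L)$. By (a) there is $a'\in A^*(L')$ with $\langle a',b\rangle_{L'}=1$, and then $\langle N_{L'/L}a',b\rangle_L=1$ by (R3). Therefore
\begin{equation}\label{compare}
\theta_{L'}=\{a',b\}_{L'/K}=\{N_{L'/L}a',b\}_{L/K}=\theta_L.
\end{equation}
By (b), such a point $b$ exists if $L'/L$ is unramified.

It also exists if $|k_L|>e(L'/L)$. To see this, let $b$ run through representatives of $\fm_L/\fm_L^2$. The difference in $F'$ of two distinct representatives has valuation $1$. So by (b) the $\chi_b$ restrict to $|k_L|$ distinct characters of $I_L$. At most $[I_L:I_{L'}]=e(L'/L)$ characters $I_L\to\Z/p$ vanish on $I_{L'}$.

Finally, given $L/K$, choose an unramified extension $K_1/K$ with $|k_{K_1}|>e(L/K)=e(LK_1/K_1)$. Three applications of \eqref{compare} give $\theta_L=\theta_{LK_1}=\theta_{K_1}=\theta_K$.
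\end{proof}

\subsection{Generators of finite order}
We return to arbitrary $A,B$ as in Assumption \ref{ass}.

\begin{prop}\label{wild}
The group $P(K)$ is almost divisible, and $P(K)/N_{L/K}P(L)$ is divisible for every finite extension $L/K$.
\end{prop}

\begin{proof}
The groups of points of $\hat B$ are $\Z_p$-modules, so $P(K)$ is divisible by every prime other than $p$. It therefore suffices to prove that
\begin{equation}\label{goal}
P(K)=N_{L/K}P(L)+pP(K)\qquad\text{and}\qquad P(K)=H+pP(K)
\end{equation}
for every $L$ and for some finite subgroup $H$. Indeed, $P(K)/H$ is then divisible.

\emph{Step 1: extension of degree prime to $p$.} If $[K':K]$ is prime to $p$, then $N_{K'/K}:P(K')\to P(K)$ is onto. For, given a symbol $\{a,b\}_{L/K}$, some factor $L'$ of $L\otimes_KK'$ has degree $m$ prime to $p$ over $L$, and $\{a,b\}_{L/K}=\{a,m^{-1}b\}_{L'/K}$. Hence \eqref{goal} for $K'$ and $LK'$ implies \eqref{goal} for $K$ and $L$. Passing to the fixed field of a Sylow $p$-subgroup of $\Gal(K(\hat B[p])/K)$, we may assume that $G_K$ acts on $\hat B[p]$ through a $p$-group. After an unramified extension of degree $p-1$, we may also assume that \S\ref{isog} applies.

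\emph{Step 2: two isogenies.} There are elementary homomorphisms
\[\hat B\xrightarrow{\ \phi\ }F\xrightarrow{\ \psi\ }\hat B\]
whose composite is $[p]$ or $[p^2]$. If $\hat B$ has height $1$, then $G_K$ acts trivially on $\hat B[p]$, and we take $F=\hat B$ and $\phi=\psi=[p]$.

If $B$ is supersingular, then $B[p]=\hat B[p]$ has a subgroup $C$ of order $p$ such that $G_K$ acts trivially on $C$ and on $B[p]/C$. The curve $B/C$ also has good supersingular reduction. Let $F$ be its formal group, and let $\phi,\psi$ be induced by $B\to B/C$ and its dual. Both isogenies reduce to purely inseparable isogenies of degree $p$. Their kernels are $C$ and $B[p]/C$, which lie in the formal groups. So $\phi$ and $\psi$ are elementary.

If $x\in P(K)$ generates the cokernel of $\psi_*$ and $y\in(A^*\otimes^MF)(K)$ generates the cokernel of $\phi_*$, then
\begin{equation}\label{gens}
P(K)=\Z x+\Z\psi_*y+pP(K).
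\end{equation}
By (a), (b) and Proposition \ref{key}, we can take $x$ and $y$ to be symbols over any given $L$. This proves the first equality in \eqref{goal}.

\emph{Step 3: torsion points.} Start with a nonzero $s_0\in\ker\phi$, and take preimages alternately under $\psi$ and $\phi$:
\[\psi(s_1)=s_0,\quad\phi(s_2)=s_1,\quad\psi(s_3)=s_2,\quad\dots\]
All the $s_j$ are nonzero torsion points. Put $K_j=K(s_j)$. The extension $K_{j+1}/K_j$ is cut out by $\chi_{s_j}$, formed with $\psi$ for even $j$ and with $\phi$ for odd $j$. In particular it has degree $1$ or $p$.

By \eqref{val},
\[0<v_K(s_{j+1})\leq\max\{v_K(s_j)-1,\ v_K(s_j)/p\}.\]
So $v_K(s_j)\leq1$ for large $j$, and from then on $v_K(s_{j+1})\leq v_K(s_j)/p$. It follows that $e(K_j/K)\geq1/v_K(s_j)\geq cp^j$ for some constant $c>0$. As each step has degree at most $p$, all but finitely many steps are ramified.

Thus $\chi_{s_j}$ is ramified for all large $j$, of either parity. By (a) and Proposition \ref{key}, we can take both $x$ and $y$ of the form $\{a_j,s_j\}_{K_j/K}$. These symbols have finite order, so \eqref{gens} proves the second equality in \eqref{goal}.
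\end{proof}

\subsection{The product of two curves}
The symbols that do not come from $P(K)$ are governed by the reduction of $B$.

\begin{prop}\label{tame}
Let $n\geq1$ and let $R$ be the cokernel of $P(K)\to M(K)/n$. Then $|R|\leq|\overline B(k_K)|$. For each finite extension $L/K$, the symbols $\{a,b\}_{L/K}$ generate $R$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{units}
\{a,b\}_{L/K}=0\ \text{ in }R\qquad\text{for }a\in A^0(L),\ b\in B^0(L).
\end{equation}
The group $\overline B(\overline{k}_L)$ is divisible, so $b\in\hat B(L')+nB^0(L')$ for some unramified $L'/L$. Since $a$ is a norm from $A^0(L')$, the projection formula reduces us to the case $b\in\hat B(L)$. Repeating the argument with the roles exchanged, and using that unramified norms are surjective on $\hat B$, we may also assume $a\in\hat A(L)$. The symbol then comes from $P(K)$.

If $A$ and $B$ are elliptic curves, \eqref{units} says that $R=0$. So let $A=\Gm$. Uniformizers generate $L^\times$, so $R$ is generated by the symbols $\{\pi,b\}_{L/K}$ with $L$ arbitrary and $\pi$ a uniformizer of $L$. We may restrict to $b\in B^0(L)$. This needs proof only for $B=\Gm$. In that case $L^\times=(-\pi)^{\Z}\cO_L^\times$, and a root $\alpha$ of the Eisenstein polynomial $t^n+\pi$ satisfies $N_{L(\alpha)/L}(-\alpha)=\pi$, whence
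\[\{\pi,-\pi\}_{L/K}=\{-\alpha,\alpha^n\}_{L(\alpha)/K}=0\quad\text{in }R.\]

For $b\in B^0(L)$, the class of $\{\pi,b\}_{L/K}$ is independent of $\pi$ by \eqref{units}, and vanishes if $b\in\hat B(L)$. It thus defines a homomorphism $\tau_L:\overline B(k_L)\to R$, and the images of the $\tau_L$ generate $R$.

Let $L_0/K$ be the maximal unramified subextension of $L/K$, and let $\pi_K$ be a uniformizer of $K$. Lift a given $\overline b\in\overline B(k_L)$ to $b\in B^0(L_0)$. Both $N_{L/L_0}\pi$ and $\pi_K$ are uniformizers of $L_0$, so in $R$ we have
\[\tau_L(\overline b)=\{N_{L/L_0}\pi,b\}_{L_0/K}=\{\pi_K,b\}_{L_0/K}=\{\pi_K,N_{L_0/K}b\}_{K/K}.\]
As $N_{L_0/K}:B^0(L_0)\to B^0(K)$ is onto, every $\tau_L$ has the same image as $\tau_K$. Hence every $\tau_L$ is surjective, which gives both assertions.
\end{proof}

\begin{thm}\label{two}
Under Assumption \ref{ass}, the group $M(K)$ is almost divisible, and
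\[M(K)=N_{L/K}M(L)+nM(K)\]
for every finite extension $L/K$ and every $n\geq1$.
\end{thm}

\begin{proof}
Apply Propositions \ref{wild} and \ref{tame} to the exact sequence $P(K)/n\to M(K)/n\to R\to0$. The orders of $P(K)/n$ and $R$ are bounded independently of $n$, and both groups are generated by norms from $L$.
\end{proof}

\subsection{The product of any number of curves}

\begin{proof}[Proof of Theorem \ref{main}]
Put $A_i=E_i$ if $E_i$ has good reduction, and $A_i=\Gm$ otherwise. The identity in the first case, and Tate's uniformization \cite[Chapter V]{Si2} in the second, give surjections $A_i(L)\to E_i(L)$ for all finite $L/K$, compatible with inclusions and norms. By Lemmas \ref{cycles} and \ref{almost}, it is enough to show that $Z_J$ is almost divisible when $|J|\geq2$.

Choose distinct $i,j\in J$. At most one of $E_i,E_j$ is supersingular, so we can order them so that $(A,B)=(A_i,A_j)$ satisfies Assumption \ref{ass}. The assumption then holds over every finite extension of $K$. If $J=\{i,j\}$, then $Z_J$ is a quotient of $M(K)$, which is almost divisible by Theorem \ref{two}.

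If $J$ contains a third index $h$, we show that $Z_J$ is divisible. Take a generator $z_J(x)_L$ and an integer $n\geq1$. Letting the entries $i$ and $j$ vary over the finite extensions of $L$, with the other entries of $x$ fixed, defines a homomorphism $f:M(L)\to Z_J$ whose image contains $z_J(x)_L$. Choose a finite extension $L'/L$ with $x_h\in nE_h(L')$. Additivity in the entry $h$ gives $f(N_{L'/L}M(L'))\subset nZ_J$. By Theorem \ref{two} over $L$, we have $M(L)=N_{L'/L}M(L')+nM(L)$. Hence $z_J(x)_L\in nZ_J$.
\end{proof}

\begin{rem}
The restriction on supersingular factors is needed only to have the maps $\kappa_L$, through which class field theory detects the norms in $A^*$. For any number of supersingular factors, the proof shows that $Z_J$ is almost divisible whenever $|J|\geq2$ and some $E_i$ with $i\in J$ is not supersingular. It does not settle Conjecture \ref{conj} for two supersingular curves. That case behaves differently: Hiranouchi \cite{Hi2} has recently shown that the Galois symbol modulo $p$ can fail to be injective there, even when the $p^2$-torsion is rational.
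\end{rem}

\end{document}
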